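\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\pf}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Uin}{U_{\mathrm{in}}}
\newcommand{\Umid}{U_{\mathrm{mid}}}
\newcommand{\Uout}{U_{\mathrm{out}}}
\DeclareMathOperator{\HD}{HD}
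\DeclareMathOperator{\HypDim}{HypDim}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The range of the hyperbolic dimension gap]{The range of the hyperbolic dimension gap for entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mayer and Urba\'nski found hyperbolic entire functions $f$ such that $\HypDim(f)<\HD(\J_f)<2$. We determine all the values that these two dimensions can take. A pair $(h,d)$ occurs for a hyperbolic transcendental entire function if and only if $1<h\le d\le 2$, and then it occurs for a function of disjoint type with only two singular values. We also determine all joint values of the hyperbolic dimension and the dimension of the escaping set.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which values the hyperbolic dimension $\HypDim(f)$ and the Hausdorff dimension $\HD(\J_f)$ of the Julia set can take simultaneously when $f$ is a hyperbolic transcendental entire function. The answer is as follows.

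\begin{thm}\label{thm main}
There exists a hyperbolic transcendental entire function $f$ with
$$
\HypDim(f)=h\quad\text{and}\quad \HD(\J_f)=d
$$
if and only if $1<h\le d\le 2$. In this case $f$ can be chosen of disjoint type and with exactly two singular values.
\end{thm}

Singular values are always counted in $\C$. For $d<2$ their number cannot be lowered. Indeed, a transcendental entire function with only one singular value has the form $ae^{bz}+c$, and then $\HD(\J_f)=2$ by McMullen's theorem \cite{Mc}.

Following Shishikura \cite{Sh}, we call a compact forward invariant set hyperbolic if some iterate of $f$ is uniformly expanding on it, and $\HypDim(f)$ is the supremum of the dimensions of such sets. They lie in the Julia set, so $\HypDim(f)\le\HD(\J_f)$. Strict inequality was found for entire functions by Stallard \cite{St1} and by Urba\'nski and Zdunik \cite{UZ}, and for polynomials by Avila and Lyubich \cite{AL}, always with $\HD(\J_f)=2$. Mayer and Urba\'nski \cite{MU} then obtained
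$$
\HypDim(f)<\HD(\J_f)<2
$$
in the Eremenko--Lyubich class $\cB$ of transcendental entire functions with bounded singular set. They showed that, for translates of Stallard's functions \cite{St2} with a given $\HD(\J_f)\in(1,2)$, the hyperbolic dimension tends to $1$. Bergweiler, Cui and Wang \cite{BCW} have since proved a quantitative result of this kind for functions with finitely many tracts and a regular logarithmic transform. At the other extreme, hyperbolic functions with $\HypDim(f)=2$ were constructed by Rempe-Gillen \cite{R2} and by DeZotti and Rempe-Gillen \cite{DR}. The restriction $h>1$ is a theorem of Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ}. It holds throughout $\cB$, so Theorem~\ref{thm main} also gives the range of the two dimensions on the whole class $\cB$.

For a hyperbolic function the gap is caused by the escaping set $\I_f=\{z: f^n(z)\to\infty\}$, since
\begin{equation}\label{eq max}
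\HD(\J_f)=\max\{\HypDim(f),\HD(\I_f)\};
\end{equation}
see Fact~\ref{fact dim}. We deduce Theorem~\ref{thm main} from the following finer statement.

\begin{thm}\label{thm fine}
There exists a hyperbolic transcendental entire function $f$ with
$$
\HypDim(f)=h\quad\text{and}\quad \HD(\I_f)=s
$$
if and only if either $(h,s)\in(1,2)\times[1,2]$ or $h=s=2$. In this case $f$ can be chosen of disjoint type and with exactly two singular values.
\end{thm}

Every $s\in[1,2]$ occurs in $\cB$ by the work of Stallard and of Rempe and Stallard \cite{St2,RS}. The Speiser class, where the singular set is finite, is much more rigid. Its first Julia sets of dimension less than two are due to Albrecht and Bishop \cite{AB}, and very recently Fu and Su \cite{FS} realized every value of $\HD(\I_f)$ in it. Both papers use Bishop's quasiconformal folding \cite{Bi} and three singular values, and neither prescribes the hyperbolic dimension. For $1<s<2$ the examples of \cite{FS} also have essentially the slowest possible growth, which ours do not. For meromorphic functions with poles, Bergweiler and Cui \cite{BC} have prescribed the pair $(\HD(\I_f),\HD(\J_f))$.

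Our functions are obtained by composition instead of folding. They have the form
$$
E=\exp\big(2\pi i\cos(Me^{\widehat k})\big),
$$
where $\widehat k$ is entire and $\Re\widehat k$ is bounded above outside a channel of angular width about $(\log|z|)^{-p}$. This is the width of Stallard's tracts. We first construct a function $k$ of this kind whose critical values lie very far to the right. There the solutions of $\cos(Me^\zeta)\in\Z$ are extremely dense. So we can move all critical values onto such solutions at the price of a bi-Lipschitz change of variable. This produces $\widehat k$, and $E$ has the singular values $0$ and $1$ only.

As in \cite{MU}, the main estimate concerns the transfer operator. It leads to $\HD(\I_E)=1+\frac1{1+p}$ and to hyperbolic dimensions close to $1$. To get hyperbolic dimensions close to $2$, we compose $E$ with iterates of $e^{2\pi iz}$. This changes neither the singular values nor the dimension of the escaping set, and after rescaling the compositions converge to an example of \cite{DR}. The remaining values follow by continuity. Finally, in Section~\ref{s6} we show that $h=2$ forces $s=2$.

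\subsection{Notation}
The open disk of center $z$ and radius $r$ is $\D(z,r)$, and
$$
\D_r=\D(0,r),\qquad \D_r^*=\C\setminus\ov\D_r,\qquad \cH_x=\{z:\Re z>x\}.
$$
We write $a\preceq b$ if $a\le Cb$ with a constant $C$ that does not depend on the variables under consideration, and $a\asymp b$ if $a\preceq b\preceq a$. Constants may depend on the function and on the exponent $t$. Throughout,
$$
g(z):=e^{2\pi iz}.
$$

\section{Singular values, models and entire functions of the Speiser class}

\subsection{General definitions and known facts}
The singular set $S(f)$ of an entire function $f$ is the closure in $\C$ of the set of its critical and finite asymptotic values. The map $f$ is a covering over $\C\setminus S(f)$, and
\begin{equation}\label{eq comp}
S(f_1\circ f_2)\subset S(f_1)\cup\ov{f_1(S(f_2))}.
\end{equation}
A function $f\in\cB$ is \emph{hyperbolic} if every point of $S(f)$ is attracted by an attracting cycle. Then the closure $P_f$ of the forward orbit of $S(f)$ is a compact subset of the Fatou set. With $2\delta:=\dist(P_f,\J_f)$, all inverse branches of all iterates of $f$ are defined and univalent on the disks $\D(w,2\delta)$, $w\in\J_f$. We say that $f$ is of \emph{disjoint type} if there is a bounded Jordan domain $D\supset S(f)$ with $f(\ov D)\subset D$. Such functions are hyperbolic.

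\begin{fact}[Eremenko--Lyubich {\cite[Section 2]{EL}}]\label{fact EL}
Let $f\in\cB$. Then $\I_f\subset\J_f$, and the following holds for every sufficiently large $x_0>0$. If $f(e^u)=e^{u'}$ and $u'\in\cH_{x_0}$, then there is a univalent map $G:\cH_{x_0}\to\C$ with
$$
G(u')=u,\qquad f\circ\exp\circ\, G=\exp,\qquad |G'(\xi)|\le\frac{4\pi}{\Re\xi-x_0}.
$$
Put $x_1:=x_0+8\pi$. On $\ov\cH_{x_1}$ we have $|G'|\le1/2$, and $\Re G(\xi)\to+\infty$ as $\xi\to\infty$.
\end{fact}

We call these maps $G$ \emph{logarithmic inverse branches} of $f$.

\begin{fact}\label{fact dim}
Let $f\in\cB$.
\begin{enumerate}
\item $\HypDim(f)>1$ \cite{BKZ}, and $\HD(\I_f)\ge1$ \cite[Theorem 9.1]{BR}.
\item $\HD(\I_f)$ does not change if $f$ is pre- and postcomposed with invertible complex affine maps \cite{RS}.
\item $\HypDim(f)$ is the dimension of the radial Julia set \cite{R1}. This set contains every $z\in\J_f$ whose orbit has a finite limit point outside the closure of the forward orbit of $S(f)$. In particular, if $f$ is hyperbolic, then $\HypDim(f)=\HD(\J_f\setminus\I_f)$ and \eqref{eq max} holds.
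\item If entire functions $f_n$ converge locally uniformly to $f$, then
$$\liminf_{n\to\infty}\HypDim(f_n)\ge\HypDim(f).$$
\end{enumerate}
\end{fact}

Item (4) is the stability of hyperbolic sets from \cite[Section 1]{Sh}. It is stated there for rational maps, but the argument is local. A hyperbolic set moves holomorphically under perturbations that are small on a neighborhood of it, and by the $\lambda$-lemma the conjugacies are bi-H\"older with exponent tending to $1$.

The map $g$ has the repelling fixed point $1=g(0)$. Let $L$ be its Poincar\'e function, that is, the entire function with
$$
L(2\pi iz)=g(L(z)),\qquad L(0)=L'(0)=1.
$$
Its singular set is the postsingular set $\{0,1\}$ of $g$; see \cite{MP}.

\begin{fact}[DeZotti--Rempe-Gillen \cite{DR}]\label{fact L}
We have $\HypDim(aL+b)=2$ for all $a\ne0$ and $b\in\C$.
\end{fact}

More precisely, it is shown in \cite{DR} that the hyperbolic dimension of a Poincar\'e function is at least that of the entire function it linearizes. This is applied there to $2\pi ie^z$, which has hyperbolic dimension two. Each $aL+b$ is a Poincar\'e function of an affine conjugate of that map.

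Upper bounds for the hyperbolic dimension will come from a standard covering argument.

\begin{lem}\label{lem poincare}
Let $f\in\cB$ be hyperbolic, let $w_0\in\J_f$, $t>0$, and suppose that $\D_R$ meets $\J_f$. If
$$
\sum_{n\ge0}\ \sum_{z\in f^{-n}(w_0),\ |z|\le R}|(f^n)'(z)|^{-t}<\infty,
$$
then $\HypDim(f)\le t$.
\end{lem}

\begin{proof}
As $\J_f$ contains no singular value, the backward orbit of any of its points is dense in it. By the chain rule, the series also converges at each point $w$ of the countable backward orbit of $w_0$.

Let $z\in\D_R\cap\J_f\setminus\I_f$. For one of these points $w$ and infinitely many $n$ we have $z\in\psi_n(\D(w,\delta))$ with a branch $\psi_n$ of $f^{-n}$. By Koebe's theorem the diameter of this set is comparable to $|\psi_n'(w)|$. It tends to $0$, since otherwise infinitely many iterates would map a fixed neighborhood of $z$ into $\D(w,2\delta)$. So $|\psi_n(w)|\le R$ for large $n$. The tails of the series now show that $\D_R\cap\J_f\setminus\I_f$ has zero $t$-dimensional measure. The forward images of this set cover $\J_f\setminus\I_f$, which contains all hyperbolic sets.
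\end{proof}

\subsection{The auxiliary entire function $k$}
Fix $p\in[0,\infty]$ and define, for $u\in\cH_2$,
$$
\theta(u):=\begin{cases}1/\log u&\text{if }p=0,\\ u^{-p}&\text{if }0<p<\infty,\\ \exp(-\sqrt u)&\text{if }p=\infty.\end{cases}
$$
As $x\to+\infty$, the function $\theta(x)$ decreases to $0$, $\theta(x)=e^{-o(x)}$, and $\theta(x+c)/\theta(x)\to1$ uniformly for bounded $c\in\C$. All logarithms and roots in the definitions of this subsection are principal. Put
$$
\ell(u):=\frac u2+\int_3^u\theta(v)\,dv,\qquad k_0(z):=-\exp\ell(\log(-z))\quad\text{for }|z|>e^2,\ z\notin\R_+.
$$
In the rest of this section, $o(1)$ refers to $z\to\infty$ and is uniform in the indicated region. Since $\ell'=\frac12+\theta$, we have
\begin{equation}\label{eq k0}
|k_0(z)|=|z|^{1/2+o(1)}\quad\text{and}\quad \frac{zk_0'(z)}{k_0(z)}=\frac12+o(1).
\end{equation}

\begin{lem}\label{lem k0}
Let $z=e^{x+i\alpha}$ with $0<|\alpha|\le\pi$ and $x$ large. If $|\alpha|\ge7\theta(x)$, then $\Re k_0(z)\le0$. If $|\alpha|\le2\theta(x)$, then $\Re k_0(z)\ge2|z|^{1/3}$.
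\end{lem}

\begin{proof}
For $u=\log(-z)$ we have $|\Im u|=\pi-|\alpha|$. Since $\ell(x)$ is real, integration from $x$ to $u$ gives $|\Im\ell(u)|=(\pi-|\alpha|)\big(\frac12+(1+o(1))\theta(x)\big)$. Hence
$$
\Re k_0(z)=|k_0(z)|\sin\Big((1+o(1))(\pi-|\alpha|)\theta(x)-\frac{|\alpha|}2\Big).
$$
The argument of the sine lies in $[-\pi/2,0]$ in the first case and in $[2\theta(x),4\theta(x)]$ in the second. Finally, $\theta(x)|k_0(z)|=|z|^{1/2+o(1)}$.
\end{proof}

The function $k_0$ jumps across $\R_+$. We hide the jump under a rapidly growing function that lives in a much narrower channel. Set
$$
F(z):=\exp(z^{1/4}),\qquad N(z):=\exp(|z|^{1/4}),\qquad y(z):=|\Im z^{1/4}|=|z|^{1/4}\sin\frac{|\arg z|}4.
$$
In the region $\{y\le4\}$ we have, for large $z$,
\begin{equation}\label{eq F}
\Re F=|F|\cos y,\quad |F|\asymp N,\quad |F'|\asymp|z|^{-3/4}N,\quad |\arg z|=o\big(\theta(\log|z|)\big).
\end{equation}
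The next lemma is a variant of the Cauchy integral construction used in \cite{St2,R2}.

\begin{lem}\label{lem k}
There is an entire function $k$ with the following behavior for large $z$.
\begin{enumerate}
\item In $\{y\le4/3\}$ we have $k=(1+o(1))e^F$.
\item In $\{1<y<3\}$ we have $k=A+e^B$ with holomorphic functions $A=k_0+o(1)$ and $B=F+o(1)$.
\item In $\{y\ge5/3\}$ we have $k=k_0+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\eta$ is smooth on $\C$ and $\eta(z)=O(|z|^{-3})$, then the convolution $T\eta:=\eta*\frac1{\pi z}$ is smooth, tends to $0$ at infinity, and satisfies $\bar\partial T\eta=\eta$. The cutoff functions below are smooth, take values in $[0,1]$ and have bounded gradient.

Let $\chi_2$ be supported in $\{y\le4,\ |z|\ge10^4\}$ and equal to $1$ at all large $z$ with $y\le3$. For $3\le y\le4$ we have $\Re F\le-|F|/2$. So $b:=-T(e^F\bar\partial\chi_2)$ is defined, and
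$$
\Psi:=\chi_2e^F+b
$$
is entire. For large $z$ with $y\le1$ we have $|\Psi|\ge\frac12e^{|F|/2}$. Choose large $R<R'$ such that $\Psi$ has no zero in $\{R\le|z|\le R'\}$ or in $\{|z|\ge R,\ y\le1\}$. Let $\chi_1$ vanish on $\D_R\cup\{y\le1/2\}$ and be equal to $1$ on $\{|z|\ge R',\ y\ge1\}$. Then $v:=T(k_0\bar\partial\chi_1/\Psi)$ is defined, and
$$
k:=\chi_1k_0+(1-v)\Psi
$$
satisfies $\bar\partial k=0$. Items (1) and (3) follow from \eqref{eq F}, because $4/3<\pi/2<5/3$. For large $z$ with $1<y<3$ the functions $b$ and $v$ are holomorphic, and (2) holds with $A=k_0+(1-v)b$ and $B=F+\log(1-v)$.
\end{proof}

\subsection{Elementary properties of $k$}
With a sufficiently large $R_0$, we split $\D_{R_0}^*$ into the three sets
$$
\Uin:\ y\le\pi/2,\qquad \Umid:\ \pi/2<y<2,\qquad \Uout:\ y\ge2.
$$
For large $z$, the function $y$ differs from $y(z)$ by less than $1/30$ on $\D(z,|z|^{3/4}/10)$. Cauchy's estimates on these disks allow us to differentiate the formulas of Lemma~\ref{lem k}. In particular, in $\{5/4\le y\le5/2\}$,
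\begin{equation}\label{eq AB}
|A'|=|z|^{-1/2+o(1)},\qquad A''=o(A'),\qquad B'=(1+o(1))F',\qquad B''=o(B').
\end{equation}

\begin{lem}\label{lem out}
On $\Uout$ the function $k$ is injective and $zk'(z)/k(z)=\frac12+o(1)$.
\end{lem}

\begin{proof}
We have $k'=k_0'+o(|z|^{-3/4})$, so the formula follows from \eqref{eq k0}. In the coordinate $u=\log(-z)=x+i\tau$, $|\tau|<\pi$, the set $\Uout$ is given by
$$
x>\log R_0,\qquad x\ge4\log2-4\log\sin\frac{\pi-|\tau|}4,
$$
and thus it is convex. The function $\log(-k)=\ell(u)+o(1)$ has derivative close to $1/2$ there, so it is injective. Its imaginary part lies in $(-\pi,\pi)$, so $k$ is injective too.
\end{proof}

\begin{lem}\label{lem in}
On $\Uin$ we have $k'=(1+o(1))F'e^F$. If $z,z'\in\Uin$ and $|F(z)-F(z')|\le1$, then
\begin{equation}\label{eq sep}
|k(z)-k(z')|\ge\tfrac1{10}|F(z)-F(z')|.
\end{equation}
The function $k$ has no finite asymptotic value.
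\end{lem}

\begin{proof}
The formula for $k'$ holds even in $\{y\le2,\ \Re F\ge-1\}$. For $y\le5/4$ it follows from Lemma~\ref{lem k}(1). For $y\ge5/4$ it follows from \eqref{eq AB}, since $A'\to0$ and $F'e^F\to\infty$.

On $\{y\le2\}$ the map $F$ is injective, with inverse $\xi\mapsto(\log\xi)^4$. Let $z\in\Uin$. On $\ov\D(F(z),1)$ the derivative of $e^{-F(z)}\,k\circ F^{-1}$ equals $(1+o(1))e^{\xi-F(z)}$, and so has real part at least $1/10$. As $|e^{F(z)}|\ge1$, we get \eqref{eq sep}.

In $\Umid\cup\Uout$ we have $k=k_0+O(1)\to\infty$. Hence a curve to infinity on which $k$ is bounded ends in $\Uin$. Along it $F\to\infty$, and \eqref{eq sep} shows that $k$ has no finite limit.
\end{proof}

By these two lemmas, all large critical points of $k$ lie in $\Umid$. By Lemma~\ref{lem k0} and \eqref{eq F},
\begin{equation}\label{eq right}
\Re k(z)\ge|z|^{1/3}+1\quad\text{and}\quad|k(z)|\le|z|\qquad\text{for }z\in\Umid.
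\end{equation}
Put $\rho(z):=N(z)^{-2}$.

\begin{lem}\label{lem mid}
The following holds for large $c,z\in\Umid$.
\begin{enumerate}
\item If $k'(c)=0$, then $1\le|k''(c)|\le N(c)$, and $k''=(1+o(1))k''(c)$ on $\D(c,4\rho(c))$.
\item If $z$ lies in no disk $\D(c,\rho(c))$ with $k'(c)=0$, then $|k'(z)|\ge N(z)^{-3}$ and $k$ is injective on $\D(z,N(z)^{-5})$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $k'=A'(1+q)$ with $q:=B'e^B/A'$. By \eqref{eq AB}, $q'/q=(1+o(1))F'$. Since $\rho F'\to0$, each of the functions $A'$, $F'$, $e^B$ and $q$ is constant on $\D(z,4\rho(z))$ up to a factor $1+o(1)$.

If $k'(c)=0$, then $q(c)=-1$. Hence on $\D(c,4\rho(c))$
$$
k''=A''(1+q)+A'q'=-(1+o(1))A'(c)F'(c).
$$
As $|A'(c)F'(c)|=|c|^{-5/4+o(1)}N(c)$, this proves (1).

Suppose that $|k'(z)|<N(z)^{-3}$. Then $1+q(z)=o(\rho(z))$, and $q'=-(1+o(1))F'(z)$ on $\D(z,\rho(z))$. By Rouch\'e's theorem, $1+q$ has a zero $c$ with $|c-z|=o(\rho(z))$, so $z\in\D(c,\rho(c))$. This proves the first part of (2). On $\D(z,\rho(z))$ we have $|e^B|\preceq1$, whence $k''=A''+(B''+B'^2)e^B=o(N(z)^2)$. Thus $k'=(1+o(1))k'(z)$ on $\D(z,N(z)^{-5})$, which gives the second part.
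\end{proof}

\subsection{The model and the entire function $E$}
To each critical point $c$ of $k$ we attach a disk $\Delta_c=\D(c,\rho_c)$. For large $c$ we take $\rho_c=\rho(c)$. By Lemma~\ref{lem mid}(1), the disk $\D(c,4\rho_c)$ then contains no other critical point. For the finitely many remaining $c$ we take $\rho_c$ so small that all the closed disks $\ov\Delta_c$ are disjoint.

The set $\{\omega:\cos\omega\in\Z\}$ contains the points $\pi n\pm i\operatorname{arccosh}m$ with $n,m\in\Z$, $m\ge1$. So it meets every disk of radius $2$. By \eqref{eq right}, the numbers $\Re k(c)$ are bounded below. Hence, for every large $M\ge1$, there are points $v_c=k(c)+\e_c$ with
\begin{equation}\label{eq vc}
\cos(Me^{v_c})\in\Z\quad\text{and}\quad|\e_c|\le\frac4Me^{-\Re k(c)}.
\end{equation}
Fix a smooth function $\chi$ with support in $\D_1$ and equal to $1$ on $\D_{1/2}$. Define
$$
\widetilde k(z):=k(z)+\sum_c\e_c\,\chi\Big(\frac{z-c}{\rho_c}\Big)\quad\text{and}\quad H(\zeta):=g\big(\cos(Me^\zeta)\big).
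$$
Our model is the smooth map $H\circ\widetilde k$. Note that $\widetilde k=k+o(1)$.

\begin{prop}\label{prop E}
If $M$ is large enough, then there is a bi-Lipschitz $C^1$-diffeomorphism $\phi$ of $\C$ with $\phi(0)=0$ such that $\widehat k:=\widetilde k\circ\phi^{-1}$ is entire. The function
$$
E:=H\circ\widehat k
$$
satisfies $S(E)\subset\{0,1\}$. Moreover, for large $z$,
\begin{equation}\label{eq compare}
|\phi(z)\,\widehat k'(\phi(z))|\asymp|zk'(z)|.
\end{equation}
\end{prop}

\begin{proof}
The map $\widetilde k$ is holomorphic outside the annuli $\rho_c/2\le|z-c|\le\rho_c$. For large $c$, Lemma~\ref{lem mid}(1) gives $|k'|\ge\rho_c/4$ and $|k''/k'|\preceq1/\rho_c$ on the annulus. By \eqref{eq right} and \eqref{eq vc},
\begin{equation}\label{eq tiny}
|\e_c|\rho_c^{-3}\le4\exp\big(6|c|^{1/4}-|c|^{1/3}\big).
\end{equation}
Therefore $\partial\widetilde k=(1+o(1))k'$ on the annulus, and the dilatation $\mu:=\bar\partial\widetilde k/\partial\widetilde k$ satisfies $|\mu|+|\nabla\mu|\preceq|\e_c|\rho_c^{-3}$ there. These estimates are uniform in $M$. On any finite number of the annuli, $k'$ is bounded away from $0$, and $\e_c\to0$ as $M\to\infty$. So we can fix $M$ such that $\partial\widetilde k\ne0$ and $|\mu|\le1/2$ on all the annuli. We extend $\mu$ by $0$.

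The function $\mu$ is smooth, and $\mu$ and $\nabla\mu$ decay faster than any power of $|z|$. Thus $\mu$ defines a Beltrami coefficient of class $C^1$ on the whole Riemann sphere. Let $\phi$ be a quasiconformal map with this dilatation that fixes $0$ and $\infty$. A quasiconformal map with H\"older continuous dilatation is a $C^1$-diffeomorphism; see \cite[Section V.7]{LV}. Applying this also in the chart at infinity, we see that $\phi$ is bi-Lipschitz for the spherical metric. Hence $|\phi(z)|\asymp|z|$, and consequently the Euclidean derivatives of $\phi$ and $\phi^{-1}$ are bounded. The map $\widehat k$ is holomorphic, and \eqref{eq compare} follows from $\partial\widetilde k=(\widehat k'\circ\phi)\,\partial\phi$.

The critical values of $\widehat k$ are the points $v_c$. By Lemma~\ref{lem in} and $\widetilde k=k+o(1)$, it has no finite asymptotic value. Now \eqref{eq comp} and \eqref{eq vc} give successively
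$$
S(Me^{\widehat k})\subset\{\omega:\cos\omega\in\Z\},\qquad S\big(\cos(Me^{\widehat k})\big)\subset\Z,\qquad S(E)\subset\{0,1\}.
$$
This completes the proof.
\end{proof}

\section{Transfer operators}

As in \cite{MU2,MU}, we work with the logarithmic derivative $|f'(z)|_1:=|zf'(z)/f(z)|$ and with the transfer operator
$$
\pf_{f,t}\,\eta(w):=\sum_{f(z)=w}|f'(z)|_1^{-t}\,\eta(z).
$$
The aim of this section is the following estimate.

\begin{prop}\label{prop transfer}
For every $t\in(1,2)$ and all large $w$ we have
$$
\pf_{E,t}\one(w)\preceq(\log|w|)^{1-t}.
$$
\end{prop}

\subsection{Estimates for the outer function $H$}
Fix $t\in(1,2)$, let $w$ be large and put $Y:=\log|w|$. Consider the atomic measure
$$
\nu_w:=\sum_{H(\zeta)=w}\Big|\frac{H'(\zeta)}{H(\zeta)}\Big|^{-t}\delta_\zeta.
$$
Since $H$ is bounded on $\{\Re\zeta\le1\}$, this measure is carried by $\cH_1$.

\begin{lem}\label{lem nu}
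Let $\Re\zeta_0\ge0$ and $0<r\le1$. If $r=1$ or $\cos(Me^{\zeta_0})\in\R$, then
\begin{equation}\label{eq nu1}
\nu_w(\D(\zeta_0,r))\preceq r\,Y^{1-t}e^{-(t-1)\Re\zeta_0}.
\end{equation}
Moreover, for all $a\ge1$,
\begin{equation}\label{eq nu2}
\int_{\Re\zeta\ge a}|\zeta|^{-t}\,d\nu_w(\zeta)\preceq Y^{1-t}e^{-(t-1)a}.
\end{equation}
\end{lem}

\begin{proof}
The solutions of $g(\xi)=w$ are $\xi_n=\xi_0+n$, $n\in\Z$, where $|\Im\xi_0|=Y/2\pi$. Let
$$
\sigma:=\sum_{n\in\Z}\ \sum_{\cos\omega=\xi_n}|\xi_n|^{-t}\delta_\omega.
$$
We claim that
\begin{equation}\label{eq sigma}
\sigma(\D(\omega_0,\varrho))\preceq\varrho\,Y^{1-t}\qquad\text{if }\varrho\ge1\text{ or }\cos\omega_0\in\R.
\end{equation}
If $\varrho\ge1$, then each equation $\cos\omega=\xi_n$ has $O(\varrho)$ solutions in the disk, and $\sum_n|\xi_n|^{-t}\preceq Y^{1-t}$. Now let $\varrho<1$ and $\cos\omega_0\in\R$. Suppose that the disk contains an atom $\omega_1$, and put $W:=|\cos\omega_1|\succeq Y$. On the disk, $|\sin\omega|\asymp|\cos\omega|\asymp W$, so its image under the cosine has diameter $O(\varrho W)$. This image contains a real number and one of the $\xi_n$, whence $\varrho W\succeq1$. Therefore it contains $O(\varrho W)$ of the points $\xi_n$, each of which is taken at most twice. The mass of the disk is thus $O(\varrho W^{1-t})$, and \eqref{eq sigma} follows.

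With $\omega=Me^\zeta$ we have $|H'/H|=2\pi|\omega\sin\omega|$, and $|\sin\omega|\asymp|\xi_n|$ when $\cos\omega=\xi_n$. Put $\omega_0=Me^{\zeta_0}$. The map $\zeta\mapsto\omega$ sends $\D(\zeta_0,r)$ injectively into $\D(\omega_0,2r|\omega_0|)$, and $|\omega|\asymp|\omega_0|$ on the image. Hence
$$
\nu_w(\D(\zeta_0,r))\preceq|\omega_0|^{-t}\,\sigma\big(\D(\omega_0,2r|\omega_0|)\big)\preceq r\,|\omega_0|^{1-t}\,Y^{1-t}.
$$
This is \eqref{eq nu1}. Summing over the unit disks centered at $a+j+in$, where $j,n\in\Z$ and $j\ge0$, we obtain \eqref{eq nu2}.
\end{proof}

\subsection{Estimates for the entire function $E$}

\begin{proof}[Proof of Proposition~\ref{prop transfer}]
If $w$ is large, then so are all solutions of $H(\widetilde k(z))=w$. By the chain rule and \eqref{eq compare},
$$
\pf_{E,t}\one(w)\asymp\int\sum_{\widetilde k(z)=\zeta}|zk'(z)|^{-t}\,d\nu_w(\zeta).
$$
We split the inner sum into four parts and show that each contributes $O(Y^{1-t})$. In the first three we consider only points outside all the disks $\Delta_c$, so that $\widetilde k(z)=k(z)$.

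\smallskip
\emph{Points of $\Uout$.} By Lemma~\ref{lem out} there is at most one such point for each $\zeta$, and $|zk'(z)|\asymp|\zeta|$. So \eqref{eq nu2} with $a=1$ applies.

\smallskip
\emph{Points of $\Uin$.} Here $\zeta=(1+o(1))e^{F(z)}+O(|z|^{2/3})$, and both $|\zeta|$ and $|e^{F(z)}|$ are at least $1$. Hence
$$
\big|\Re F(z)-\log|\zeta|\big|\le\log|z|.
$$
By Lemma~\ref{lem in} it follows that $|zk'(z)|\succeq|F'(z)|\,|\zeta|$. Consider the solutions $z$ with $2^j\le|F(z)|<2^{j+1}$. They satisfy $|z|\asymp j^4$ and $|F'(z)|\asymp2^jj^{-3}$. Their images under $F$ lie in a rectangle of width $O(\log j)$ and height $O(2^j)$, and by \eqref{eq sep} they are at mutual distance at least $1$. So this part of the inner sum is at most a constant times
$$
|\zeta|^{-t}\sum_{j\ge2}2^j(\log j)\,(2^{-j}j^3)^t\preceq|\zeta|^{-t}.
$$
Again \eqref{eq nu2} applies.

\smallskip
\emph{Points of $\Umid$.} Consider the solutions with $m\le|z|<m+1$, where $m$ is an integer. By Lemma~\ref{lem mid}(2), their number is $O(mN(m)^{10})$ and $|k'(z)|^{-t}\preceq N(m)^6$. By \eqref{eq right} we have $|z|\ge|\zeta|$, and such solutions exist only if $\Re\zeta\ge m^{1/3}$. So by \eqref{eq nu2} the contribution is at most a constant times
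$$
Y^{1-t}\sum_{m\ge1}m\exp\big(16m^{1/4}-(t-1)m^{1/3}\big)\preceq Y^{1-t}.
$$

\smallskip
\emph{Points of the disks $\Delta_c$.} Only large $c$ occur, and $\e_c=o(\rho_c^2)$ by \eqref{eq tiny}. Together with Lemma~\ref{lem mid}(1) this gives
$$
\widetilde k(z)-v_c=\big(\tfrac12+o(1)\big)k''(c)(z-c)^2\quad\text{on }\ov\D(c,2\rho_c).
$$
By the argument principle, applied to $\widehat k$ on $\phi(\D(c,2\rho_c))$, the map $\widetilde k$ takes each value at most twice in $\Delta_c$. Also $\widetilde k(\Delta_c)\subset\D(v_c,1)$ and $|k'(z)|^2\ge|\widetilde k(z)-v_c|$ on $\Delta_c$. By \eqref{eq vc}, the estimate \eqref{eq nu1} holds at $\zeta_0=v_c$ for all $r\le1$. Since $t/2<1$, a dyadic decomposition shows that $\Delta_c$ contributes at most
$$
2\int_{\D(v_c,1)}|\zeta-v_c|^{-t/2}\,d\nu_w(\zeta)\preceq Y^{1-t}\exp\big(-(t-1)|c|^{1/3}\big).
$$
As the disks are disjoint, there are $O(mN(m)^4)$ critical points with $m\le|c|<m+1$. So the sum over $c$ is $O(Y^{1-t})$ as well.
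\end{proof}

\subsection{Small multiples}
For $\lambda\ne0$ we write $f_\lambda:=\lambda f$.

\begin{lem}\label{lem small}
Let $f\in\cB$ and $t>1$, and suppose that $\pf_{f,t}\one(w)\to0$ as $w\to\infty$. If $|\lambda|$ is small, then $S(f_\lambda)\cup f_\lambda(\ov\D_1)\subset\D_{1/2}$,
\begin{equation}\label{eq iterate}
\pf^n_{f_\lambda,t}\one(w)\le2^{1-n}\pf_{f,t}\one(w/\lambda)\le2^{-n}\qquad\text{for }w\in\J_{f_\lambda},\ n\ge1,
\end{equation}
and $\HypDim(f_\lambda)\le t$.
\end{lem}

\begin{proof}
The inclusion is clear. It shows that $f_\lambda$ is of disjoint type and that $\J_{f_\lambda}$ does not meet $\D_1$. For $|w|\ge1$ and small $\lambda$ we have $\pf_{f_\lambda,t}\one(w)=\pf_{f,t}\one(w/\lambda)\le1/2$. Since the Julia set is completely invariant, \eqref{eq iterate} follows. The series of Lemma~\ref{lem poincare} is then at most $R^t\sum_n2^{-n}$.
\end{proof}

\section{Thin functions and their escaping sets}

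\subsection{Thin functions}
Let $\Phi$ be a lift of $\phi$, so that $\exp\circ\,\Phi=\phi\circ\exp$. It is a bi-Lipschitz map of $\C$ that commutes with the translation by $2\pi i$, and $\Re\Phi(u)=\Re u+O(1)$. Put
$$
\Sigma:=\big\{u:\ \Re u\ge3,\ \dist(\Im u,2\pi\Z)\le7\theta(\Re u)\big\}.
$$

\begin{dfn}
A function $f\in\cB$ is called $p$-thin if there are $R,C>1$ such that the following holds.
\begin{itemize}
\item[(T1)] For every $t\in(1,2)$ we have $\pf_{f,t}\one(w)\preceq(\log|w|)^{1-t}$ for large $w$.
\item[(T2)] The set $\Omega:=\{u:|f(e^u)|>R\}$ is contained in $\Phi(\Sigma)$.
\item[(T3)] For all large $x$,
$$
\area\big\{u:\ |\Re u-x|\le C,\ |\Im u|\le\pi,\ \log|f(e^u)|\ge2x\big\}\ge\theta(x)/C.
$$
\end{itemize}
\end{dfn}

\begin{lem}\label{lem thin}
For every $n\ge0$, the function $E_n:=g^n\circ E$ is $p$-thin and $S(E_n)\subset\{0,1\}$.
\end{lem}

\begin{proof}
The inclusion follows from \eqref{eq comp} and Proposition~\ref{prop E}. We first treat $E$, for which (T1) is Proposition~\ref{prop transfer}. If $z$ is large and $|\arg z|\ge7\theta(\log|z|)$, then $\Re\widetilde k(z)\le1$ by \eqref{eq F} and Lemmas~\ref{lem k0} and~\ref{lem k}(3). Since $H$ is bounded on $\{\Re\zeta\le1\}$, we get (T2).

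Let $Z$ be the set of all $\zeta$ such that $\omega=Me^\zeta$ satisfies $\sin\Re\omega\ge1/2$ and $\Im\omega\ge|\omega|/2$. On $Z$,
$$
\log|H(\zeta)|=2\pi\sin(\Re\omega)\sinh(\Im\omega)\ge|\omega|\ge e^{\Re\zeta}.
$$
These points $\omega$ fill a definite proportion of every large annulus $\{r<|\omega|<er\}$. So $Z$ fills a definite proportion of every large disk that lies far to the right. Now consider the disjoint disks
$$
D_j:=\D\big(x+j\theta(x)+i\theta(x),\,\theta(x)/2\big),\qquad j\in\Z,\quad 0\le j<1/\theta(x).
$$
For large $x$ we have $\exp(D_j)\subset\Uout$, and $\widetilde k=k$ there. By Lemma~\ref{lem out}, the map $k\circ\exp$ is injective on $D_j$, and its derivative is constant up to a factor $1+o(1)$ and has modulus $e^{x/2+o(x)}$. Thus the image of $D_j$ contains a disk of comparable area whose radius tends to infinity with $x$. By Lemma~\ref{lem k0} this image lies in $\{\Re\zeta\ge e^{x/3}\}$. Hence $\log|H(\widetilde k(e^u))|\ge2x$ on a subset of $D_j$ of area $\succeq\theta(x)^2$. Summing over $j$ and applying $\Phi$, which induces a bi-Lipschitz map of $\C/2\pi i\Z$, we obtain (T3).

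It remains to show that $g\circ f$ is $p$-thin whenever $f$ is. Property (T1) follows from
$$
\pf_{g\circ f,t}\one(w)=\sum_{g(\xi)=w}|2\pi\xi|^{-t}\,\pf_{f,t}\one(\xi)\preceq\sum_{g(\xi)=w}|\xi|^{-t}\preceq(\log|w|)^{1-t},
$$
and (T2) holds with a larger $R$. Let $V$ be the set in (T3) for $f$. For $b\in V$ choose $b'$ with $e^{b'}=f(e^b)$ and a logarithmic inverse branch $G_b$ of $f$ with $G_b(b')=b$. Put $r_b:=|G_b'(b')|\le1/2$. The disk $\D(b',5)$ contains a unit disk on which $|\arg(ie^\xi)|\le1$, and there $\log|g(e^\xi)|\ge e^{2x-5}\ge2x$. For large $x$, Koebe's theorem shows that the image of this unit disk under $G_b$ lies in $\D(b,6r_b)$ and has area at least $r_b^2$. By Vitali's covering lemma, some disjoint subfamily of the disks $\D(b,6r_b)$ satisfies $\sum r_b^2\succeq\area V$. By periodicity, (T3) holds for $g\circ f$ with a larger $C$.
\end{proof}

\subsection{The dimension of the escaping set}

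\begin{prop}\label{prop esc}
If $f$ is $p$-thin, then $\HD(\I_f)=1+\frac1{1+p}$. For $p=\infty$ this means $\HD(\I_f)=1$.
\end{prop}

\begin{proof}[Proof of the upper bound]
We may assume that $p>0$. Let $1+\frac1{1+p}<t<2$, and take $\lambda$ as in Lemma~\ref{lem small} with $|\lambda|<1/R$. Then $\J_{f_\lambda}\subset\exp(\Omega)$. By (T2), we can cover $\J_{f_\lambda}$ by disks
$$
\D\big(w,\theta(m)|w|/4\big),\qquad w\in\J_{f_\lambda},\quad\log|w|=m+O(1),
$$
using $O(1/\theta(m))$ disks for each integer $m\ge3$. All branches of $f_\lambda^{-n}$ are univalent on $\D(w,|w|/2)$. By Koebe's theorem, the branch that sends $w$ to $z$ maps the covering disk to a set of diameter
$$
\preceq\theta(m)\,|z|\,|(f_\lambda^n)'(z)|_1^{-1}.
$$
By \eqref{eq iterate} this diameter is less than $|z|/2$ for large $n$. So if the set meets a given disk $\D_r$, then $|z|\le2r$. Using \eqref{eq iterate} and (T1), we obtain covers of $\J_{f_\lambda}\cap\D_r$ for which the sum of the $t$-th powers of the diameters is
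$$
\preceq r^t\,2^{-n}\sum_{m\ge3}\theta(m)^{t-1}m^{1-t}.
$$
The series converges by the choice of $t$. Letting $n\to\infty$ gives $\HD(\J_{f_\lambda})\le t$. By Fact~\ref{fact dim}(2), $\HD(\I_f)=\HD(\I_{f_\lambda})\le t$.
\end{proof}

\begin{proof}[Proof of the lower bound]
By Fact~\ref{fact dim}(1) we may assume that $p<\infty$, so that $\theta(2x)\asymp\theta(x)$. We distribute mass on nested sets, in the spirit of \cite{Mc}. Fix $1<t<t'<1+\frac1{1+p}$. For $a\in\C$ with $X:=\Re a$ large, put $Q_a:=\ov\D(a,X/2)$. All constants below are independent of $a$.

Let $D$ be a disk of radius $r$. By (T2), the area of $\Omega\cap Q_a\cap D$ is at most a constant times $\theta(X)\min\{r,X\}^2$ if $r\ge1$, and at most a constant times
$$
\min\{r^2,r\theta(X)\}\le r^{t'}\theta(X)^{2-t'}
$$
if $r\le1$. Since $p(t'-1)<2-t'$, we have $\theta(X)^{1-t'}\le X^{2-t'}$ for large $X$. So in both cases
\begin{equation}\label{eq area}
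\area(\Omega\cap Q_a\cap D)\preceq X^2\theta(X)\,(r/X)^{t'}.
\end{equation}
On the other hand, (T3) and periodicity show that the compact set
$$
V_a:=\big\{u\in\ov\D(a,X/4):\ \log|f(e^u)|\ge3X/2\big\}
$$
has area $\succeq X^2\theta(X)$.

For $b\in V_a$ choose $b'$ with $e^{b'}=f(e^b)$ and a logarithmic inverse branch $G_b$ with $G_b(b')=b$. Put
$$
P_b:=G_b(Q_{b'})\quad\text{and}\quad r_b:=|G_b'(b')|\,\Re b'\le8\pi.
$$
By Koebe's theorem there is an absolute constant $K$ such that $G_b/G_b'(b')$ is $K$-bi-Lipschitz on $Q_{b'}$. Hence $P_b\subset\D(b,Kr_b)$, $\area P_b\asymp r_b^2$, and $P_b\subset\Omega\cap Q_a$. By Vitali's lemma there is a finite set $B_a\subset V_a$ such that the disks $\D(b,3Kr_b)$, $b\in B_a$, are disjoint and $\sum_{b\in B_a}r_b^2\succeq X^2\theta(X)$. Let $(\pi_b)_{b\in B_a}$ be the probability vector proportional to $(r_b^2)$. Applying \eqref{eq area} to the disk with the center of $D$ and radius $3r$, we find a constant $C_1\ge4$ such that
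\begin{equation}\label{eq weights}
\sum\big\{\pi_b:\ P_b\cap D\ne\emptyset,\ Kr_b\le r\big\}\le\min\{1,C_1(r/X)^{t'}\}\le C_1(r/X)^t.
\end{equation}
In particular, $\pi_b\le C_1(Kr_b/X)^{t'}$.

Let $m_a^0$ be the normalized area measure on $Q_a$, and define
$$
m_a^{n+1}:=\sum_{b\in B_a}\pi_b\,(G_b)_*m_{b'}^n.
$$
We claim that, for all $a$ with $X=\Re a$ large enough, all $n$ and all disks $D$ of radius $r$,
\begin{equation}\label{eq frostman}
m_a^n(D)\le C_1(r/X)^t.
\end{equation}
This is clear for $n=0$. Assume it for $n$. If $Kr_b\le r$ for all $b\in B_a$ such that $P_b$ meets $D$, then \eqref{eq weights} gives it for $n+1$. Otherwise $D\subset\D(b,3Kr_b)$ for some $b\in B_a$, and $D$ meets no other piece. The set $G_b^{-1}(D\cap P_b)$ lies in a disk of radius $2Kr\,\Re b'/r_b$. Hence
$$
m_a^{n+1}(D)\le\pi_b\,C_1(2Kr/r_b)^t\le C_1^2(2K)^{t+t'}(8\pi/X)^{t'-t}(r/X)^t.
$$
This is at most $C_1(r/X)^t$ once $X$ exceeds a bound independent of $n$, which proves the claim.

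Fix $a$. The supports of the measures $m_a^n$ are compact and decrease with $n$. A weak limit of these measures satisfies \eqref{eq frostman} and is carried by the intersection of the supports. So this intersection has dimension at least $t$. Each of its points $u$ satisfies $\log|f^n(e^u)|\ge\frac12(3/2)^nX$ for all $n$. Thus $\HD(\I_f)\ge t$.
\end{proof}

\section{Disjoint type versions}

With only two singular values, a suitable normalization keeps a function of disjoint type on a whole punctured disk of parameters. Both arguments in the next proof are classical.

\begin{prop}\label{prop family}
Let $f$ be a transcendental entire function with $f(0)=0$, $f'(0)=1$ and $S(f)\subset\{0,-1\}$. Then $f_\lambda=\lambda f$ is of disjoint type for $0<|\lambda|<1$, and $\lambda\mapsto\HypDim(f_\lambda)$ is continuous on this set.
\end{prop}

\begin{proof}
Let $\kappa$ be the Koenigs function on the basin of $0$, so that $\kappa\circ f_\lambda=\lambda\kappa$. Let $\psi$ be its local inverse at $0$, and let $\D_r$ be the largest disk to which $\psi$ extends univalently. The image lies in the basin, so $r<\infty$. Fix $r'\in(|\lambda|r,r)$. The Jordan domain $D:=\psi(\D_{r'})$ contains $0$ and satisfies $f_\lambda(\ov D)\subset D$.

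Suppose that $-\lambda\notin D$. Then $f_\lambda$ is a covering over $D\setminus\{0\}$. As $f_\lambda'(0)\ne0$, the inverse branch of $f_\lambda$ that fixes $0$ extends univalently to $D$. Then $\zeta\mapsto f_\lambda^{-1}(\psi(\lambda\zeta))$ extends $\psi$ univalently to $\D_{r'/|\lambda|}$, contrary to the choice of $r$. Hence $S(f_\lambda)\subset D$, and $f_\lambda$ is of disjoint type.

Let $\lambda'$ be close to $\lambda$, and choose close logarithms of these numbers. The real linear map that fixes $2\pi i$ and sends $\log\lambda$ to $\log\lambda'$ projects under $\exp$ to a $K$-quasiconformal map $Q$ with $Q(\lambda\zeta)=\lambda'Q(\zeta)$. Here $K\to1$ as $\lambda'\to\lambda$. The dilatation of $Q\circ\kappa$, extended by $0$ outside the basin, is invariant under $f_\lambda$. Let $\Theta$ be the $K$-quasiconformal map of $\C$ with this dilatation that fixes $0$ and $-\lambda$. Then $\widetilde f:=\Theta\circ f_\lambda\circ\Theta^{-1}$ is entire and has multiplier $\lambda'$ at $0$.

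An orientation preserving homeomorphism of $\C$ that fixes two points is isotopic to the identity relative to them. Lifting such an isotopy for $\Theta$, as in \cite[Section 3]{EL}, we get a homeomorphism $\widetilde\Theta$ of $\C$ with $\widetilde\Theta(0)=0$ and $f_\lambda\circ\widetilde\Theta=\Theta\circ f_\lambda$. Thus $\widetilde f=f_\lambda\circ\widetilde\Theta\circ\Theta^{-1}$. So $\widetilde\Theta\circ\Theta^{-1}$ is conformal, and hence of the form $z\mapsto\beta z$. Comparing multipliers gives $\beta\lambda=\lambda'$, and therefore $\beta\Theta$ conjugates $f_\lambda$ to $f_{\lambda'}$. This map and its inverse are locally H\"older with exponent $1/K$. By Fact~\ref{fact dim}(3), the two hyperbolic dimensions differ at most by the factor $K$.
\end{proof}

\section{Hyperbolic functions of full hyperbolic dimension}\label{s6}

We now prove the one restriction in Theorem~\ref{thm fine} that is not contained in Fact~\ref{fact dim}. Step 2 below is related to a remark in \cite{DR}, according to which the eventual hyperbolic dimension is at most $\HD(\I_f)$.

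\begin{prop}\label{prop two}
If $f\in\cB$ is hyperbolic and $\HD(\I_f)<2$, then $\HypDim(f)<2$.
\end{prop}

\begin{proof}
Fix $t$ with $\HD(\I_f)<t<2$. In Fact~\ref{fact EL} take $x_0$ so large that $P_f\subset\D_{e^{x_0}}$. The bound $|G'|\le1/2$ has the following consequence. If $\zeta_0,\zeta_1,\dots,\zeta_n$ is a backward orbit in $\{|z|\ge e^{x_1+1}\}$, then the corresponding branch $\psi$ of $f^{-n}$ is univalent on $\D(\zeta_0,2)$ and
\begin{equation}\label{eq pull}
\psi(\D(\zeta_0,2))\subset\D\big(\zeta_n,2^{-n}|\zeta_n|/4\big).
\end{equation}
Fix an integer $j_0\ge x_1+2$. For $j\ge j_0$, we call a branch $\psi$ of $f^{-n}$ \emph{$j$-high} if $|f^i\circ\psi|\ge e^j/2$ on its domain for $0\le i\le n$.

\smallskip
\emph{Step 1. For each integer $j\ge j_0$ there is a fixed point $w_j$, with $|w_j|\ge e^j$, such that every disk $\D(\zeta,2)$ with $|\zeta|\ge e^j$ is mapped into $D_j:=\ov\D(w_j,1)$ by some $j$-high branch.}

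Let $G$ be a logarithmic inverse branch, restricted to $\ov\cH_{x_1}$. Since $\Re G\to+\infty$, the set $Z:=\{\Re G\le j\}$ is compact. For the same reason, the image of $G$ is closed and meets each left half-plane in a bounded set. Adding a large multiple of $2\pi i$ to $G$ does not change $Z$ and makes the image disjoint from $Z$. Then $G$ is a contraction of the closed set $G(\ov\cH_{x_1})\cap\ov\cH_j$ into itself. Let $\xi_j$ be its fixed point and $w_j:=e^{\xi_j}$. The point $\zeta$ has a logarithm $\xi\notin Z$. The points $\exp G^n(\xi)$ form a backward orbit of $\zeta$ in $\{|z|\ge e^j\}$ that converges to $w_j$. Now apply \eqref{eq pull}.

\smallskip
Let $\cZ_j$ be the set of all $z$ such that, for some $n=n(z)\ge1$, we have $f^n(z)=w_j$ and $|f^i(z)|\ge2|w_j|$ for $0\le i<n$. The integer $n(z)$ is unique.

\smallskip
\emph{Step 2. There is $j\ge j_0$ such that}
\begin{equation}\label{eq exc}
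\sum_{z\in\cZ_j,\ |z|\le r}|(f^{n(z)})'(z)|^{-t}<\infty\qquad\text{for all }r>0.
\end{equation}

Suppose that this fails for every $j$. Each $z\in\cZ_j$ determines a $j$-high branch $\psi_z$ of $f^{-n(z)}$ on $D_j$ with $\psi_z(w_j)=z$. The sets $\psi_z(D_j)$ are pairwise disjoint. This is clear when $n(z)=n(z')$. If $n(z)<n(z')$, then by \eqref{eq pull} the iterate $f^{n(z)}$ maps $\psi_{z'}(D_j)$ into $\{|\zeta|\ge\frac32|w_j|\}$, which misses $D_j$.

The series in \eqref{eq exc} diverges over some disk $\D(\zeta,1)$ with $|\zeta|\ge2|w_j|$. The corresponding sets $\psi_z(D_j)$ are disjoint and lie in a bounded set, and their areas are comparable to the squares of their diameters. So all but finitely many of them lie in $\D(\zeta,3/2)$. Composing with the branch of Step 1, we obtain a finite family $\Gamma_j$ of $j$-high branches $D_j\to D_j$ with disjoint images and
$$
\sum_{\psi\in\Gamma_j}\min_{D_j}|\psi'|^t\ge2.
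$$
Give each $\psi\in\Gamma_j$ a probability proportional to $\min|\psi'|^t$. This probability is at most $\frac12\min|\psi'|^t$. Step 1 also provides a $j$-high branch $\gamma_j:D_{j+1}\to D_j$.

Given positive integers $n_j$, consider all infinite compositions $\psi_1\circ\psi_2\circ\cdots$ of the following form: $n_{j_0}$ maps from $\Gamma_{j_0}$, then $\gamma_{j_0}$, then $n_{j_0+1}$ maps from $\Gamma_{j_0+1}$, then $\gamma_{j_0+1}$, and so on. By \eqref{eq pull} each of them defines a point. These points form a compact set $X\subset\I_f$, which carries the product $m$ of the above probabilities.

Let $\Psi$ be an initial segment of such a composition, whose next map is to be taken from $\Gamma_j$. With $n_{j_0-1}:=0$ we have
$$
m(\Psi(D_j))\le C_j\,2^{-n_{j-1}}\min_{D_j}|\Psi'|^t,\qquad\text{where }C_j:=\prod_{j_0\le i<j}\big(\min_{D_{i+1}}|\gamma_i'|\big)^{-t}.
$$
The map $\Psi$ extends univalently to $\D(w_j,2)$. By Koebe's theorem, the sets $\Psi(\psi(D_j))$, $\psi\in\Gamma_j$, are at mutual distance at least $c_j\min|\Psi'|$, where $c_j\in(0,1)$ depends only on $\Gamma_j$. For $j>j_0$ choose $n_{j-1}$ such that $C_j2^{-n_{j-1}}\le c_j^t$. Then $m$ has no atoms. If $Y\subset X$ has more than one point, let $\Psi$ be the longest initial segment common to all its points. The two estimates give $m(Y)\preceq(\diam Y)^t$. Hence $\HD(\I_f)\ge t$, a contradiction.

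\smallskip
Fix $j$ as in Step 2. For large $R$ put $J_R:=\J_f\cap\ov\D_R$. For $\tau>0$ let $\cT_\tau$ be the transfer operator of the first return map to $J_R$. It acts on nonnegative functions by
$$
\cT_\tau\eta(w):=\sum|(f^n)'(z)|^{-\tau}\eta(z),\qquad w\in J_R,
$$
where the sum is over all $n\ge1$ and $z\in J_R\cap f^{-n}(w)$ such that $|f^i(z)|>R$ for $0<i<n$. Note that $\sum_{m\ge0}\cT_\tau^m\one$ is the series of Lemma~\ref{lem poincare} with exponent $\tau$.

Fix $\alpha\in P_f$. An inverse branch $\psi$ of an iterate of $f$ can be continued along any path in $\C\setminus P_f$, and it omits $\alpha$. By Koebe's theorems, $|\psi'|$ and $|\psi-\alpha|$ change along the path at most by a factor that depends only on the length of the path and on its distance from $P_f$.

\smallskip
\emph{Step 3. If $R$ is large enough, then $\cT_t\one$ is bounded on $J_R$.}

We join each $w\in J_R$ to $w_j$ by a path in $\C\setminus P_f$. By the maximum principle, $\J_f$ lies in the unbounded component of this set. So for $|w|\le e^{x_1}$ we can use paths whose length and distance from $P_f$ are controlled independently of $w$ and $R$. For $|w|>e^{x_1}$ we use the image under $\exp$ of a segment in $\cH_{x_1}$ of length at most $\log R+\pi$.

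On $J_R$ the map $f$ has bounded valence and $|f'|$ is bounded below. So the terms of $\cT_t\one(w)$ with $n=1$ have a bounded sum. Consider a term with $n\ge2$, and put $z_i:=f^i(z)$. For $0<i<n$, continue the branch of $f^{-(n-i)}$ that sends $w$ to $z_i$ along the chosen path, and let $z_i^*$ be its value at $w_j$.

If $|w|\le e^{x_1}$, then $|z_i^*-\alpha|\succeq|z_i-\alpha|\succeq R$ with constants independent of $R$. If $|w|>e^{x_1}$, then by induction the successive pullbacks of the segment under logarithmic inverse branches have length at most $\frac12(\log R+\pi)$ and stay in $\cH_{x_1}$, because they start in $\cH_{\log R}$. Thus $|z_i^*|\ge e^{-\pi/2}\sqrt R$. So we can fix $R$ such that always $|z_i^*|\ge2|w_j|$. Then $z_1^*\in\cZ_j$ and $n(z_1^*)=n-1$.

From now on constants may depend on $R$. Since $z_1\in f(\ov\D_R)$, the points $z_1^*$ are uniformly bounded. Also $|(f^{n-1})'(z_1^*)|\asymp|(f^{n-1})'(z_1)|\preceq|(f^n)'(z)|$. For a given $w$, the point $z_1^*$ determines $n$ and $z_1$, and so it leaves a bounded number of choices for $z$. The claim follows from \eqref{eq exc}.

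\smallskip
\emph{Step 4. Conclusion.}

The usual area argument shows that $\eta:=\sum_{m\ge0}\cT_2^m\one$ is bounded on $J_R$. Indeed, let $w_0\in J_R$. The disk $\D(w_0,\delta)$ meets an attracting basin, so it contains a disk $V$ with $f^n(V)\cap V=\emptyset$ for all $n\ge1$. The images of $V$ under all inverse branches $\psi$ of all iterates on $\D(w_0,2\delta)$ are pairwise disjoint. Let $w\in J_R\cap\D(w_0,\delta)$. If $\psi(w)\in J_R$, then $\psi(V)$ lies in a fixed bounded set and has area comparable to $|\psi'(w)|^2$. So $\eta$ is bounded near $w_0$, and by compactness on $J_R$.

Thus $1\le\eta\le C$ for some $C>1$, and $\cT_2\eta=\eta-1\le(1-1/C)\eta$. By Step 3, $\cT_t\eta\le C'\eta$ for some $C'$. For $\tau=2(1-\e)+t\e$, H\"older's inequality gives
$$
\cT_\tau\eta\le(\cT_2\eta)^{1-\e}(\cT_t\eta)^\e\le(1-1/C)^{1-\e}(C')^{\e}\,\eta.
$$
For small $\e>0$ the constant on the right is less than $1$. Then $\sum_m\cT_\tau^m\one<\infty$, and Lemma~\ref{lem poincare} yields $\HypDim(f)\le\tau<2$.
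\end{proof}

\section{Proof of Theorems \ref{thm main} and \ref{thm fine}}

\begin{proof}[Proof of Theorem~\ref{thm fine}]
The conditions on $(h,s)$ are necessary by Fact~\ref{fact dim}(1) and Proposition~\ref{prop two}.

The function $\frac12(L-1)$ is of disjoint type by Proposition~\ref{prop family}, and it has hyperbolic dimension two by Fact~\ref{fact L}. By Proposition~\ref{prop two} it realizes $h=s=2$.

Now let $h\in(1,2)$ and $s\in[1,2]$. Choose $p\in[0,\infty]$ with $s=1+\frac1{1+p}$, and let $E_n=g^n\circ E$ be the functions of Lemma~\ref{lem thin}. Since $2\notin S(E)$, there is a point $z_1$ with $E(z_1)=2$ and $E'(z_1)\ne0$. Then $E_1(z_1)=1$ and $a:=E_1'(z_1)\ne0$. Define
$$
L_n(z):=E_{n+1}\Big(z_1+\frac z{a(2\pi i)^n}\Big).
$$
Then $L_n(0)=L_n'(0)=1$ and $S(L_n)\subset\{0,1\}$. Let $L^{-1}$ be the local inverse of $L$ with $L^{-1}(1)=0$. On any compact set and for large $n$, the functional equation of $L$ gives
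$$
L_n(z)=L\Big((2\pi i)^n\,(L^{-1}\circ E_1)\Big(z_1+\frac z{a(2\pi i)^n}\Big)\Big).
$$
So $L_n\to L$ locally uniformly. By Facts~\ref{fact L} and~\ref{fact dim}(4), we can fix $n$ such that $f:=L_n-1$ satisfies
$$
\HypDim(f_{1/2})>h.
$$

The function $f$ arises from $E_{n+1}$ by affine changes in the domain and in the range. Over large values, these alter the logarithmic derivative only by a bounded factor. So $f$ satisfies (T1). Lemma~\ref{lem small}, applied with some $t\in(1,h)$, gives
$$
\HypDim(f_\lambda)<h\qquad\text{for small }\lambda>0.
$$
By Proposition~\ref{prop family} and the intermediate value theorem, there is $\lambda\in(0,1/2)$ with $\HypDim(f_\lambda)=h$, and $f_\lambda$ is of disjoint type. By Fact~\ref{fact dim}(2) and Proposition~\ref{prop esc},
$$
\HD(\I_{f_\lambda})=\HD(\I_{E_{n+1}})=s.
$$

All these examples have at most two singular values. Up to affine maps, each of them is the exponential of a transcendental function, so none has the form $ae^{bz}+c$. Hence each has exactly two singular values.
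\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The condition is necessary by Fact~\ref{fact dim}(1) and \eqref{eq max}. If $1<h\le d\le2$, apply Theorem~\ref{thm fine} with $s=d$. By \eqref{eq max}, the resulting function has $\HD(\J_f)=d$.
\end{proof}

\begin{rem}
Hyperbolicity cannot be omitted from Proposition~\ref{prop two}. Let $p>0$, choose $z_2$ such that $E(z_2)$ is a large integer, and put $f(z):=E_1(z_1+(z_2-z_1)z)$. Then $S(f)\subset\{0,1\}$ and $f(0)=f(1)=1$, and $|f'(1)|>1$ by Fact~\ref{fact EL}. So $\J_f=\C$ by the classification of Fatou components in \cite{EL}. Every orbit that neither escapes nor lands on the repelling fixed point $1$ has a finite limit point outside $\{0,1\}$. Since $\HD(\I_f)=1+\frac1{1+p}<2$, Fact~\ref{fact dim}(3) gives $\HypDim(f)=2$. Thus on the whole class $\cB$ the pairs $(\HypDim(f),\HD(\I_f))$ fill exactly $(1,2]\times[1,2]$, and again two singular values suffice.
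\end{rem}

\end{document}
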